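# Nonlinear instability of acoustic white holes in flowing atomic Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the uniform-density acoustic white hole of the one-dimensional Gross–Pitaevskii equation, with a monotone sound-speed profile that reaches its asymptotic values exponentially. We prove that every such flow is linearly stable and nonlinearly unstable, in the same norm. A weak, long sound pulse excites the zero-frequency undulation, whose amplitude obeys a Riccati equation with explicit coefficients. The amplitude runs away precisely when a Schrödinger operator built from the pulse has a bound state. This happens for every pulse that drives the horizon with zero time average. A pulse of amplitude $\varepsilon^2$ then changes the density near the horizon by an amount independent of $\varepsilon$, in a time of order $1/\varepsilon$. The amplitude equation is derived with rigorous error bounds that hold until this finite amplitude is reached.

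## 1. Introduction

A condensate that passes from super-sonic to sub-sonic flow is the acoustic analog of a white hole. Its stability has long been debated. An intrinsic linear instability was proposed in [1], while the mode analyses of [2, 3] found stability for suitable boundary conditions.

Mayoral, Recati, Fabbri, Parentani, Balbinot and Carusotto [4] studied the configuration of uniform density. For a step-like horizon and one set of parameters, they checked numerically that there are no complex frequencies. From simulations of wavepacket scattering they concluded that the flow remains stable at the nonlinear mean-field level. The wavepacket left behind a zero-frequency modulation, or *undulation*, which appeared to saturate at a value quadratic in the incident amplitude. They also showed that quantum and thermal fluctuations of this mode grow in time.

The linear production of undulations was developed further in [5]. Busch, Michel and Parentani [6] found numerically that a pre-existing undulation is stabilizing for one sign and destabilizing for the other. Michel and Parentani [7] observed that a finite detuning of the flow produces either a large undulation or a soliton train. Michel, Parentani and Zegers [8] concluded that white holes are unstable to *sufficiently large* perturbations. Related numerical instabilities are known for hydraulic flows [9, 10]. To our knowledge, there has been no proof of linear stability for general profiles, and no determination of the nonlinear fate of arbitrarily weak perturbations.

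This paper addresses both questions. Sec. 2 defines the model, and Sec. 3 proves linear stability by means of a Lyapunov functional. Sec. 4 states the main result, an amplitude equation for the undulation. It implies an instability with no amplitude threshold, and so reverses the conclusion of [4] on nonlinear stability.

The proof is in Sec. 5. It follows Grenier's strategy of proving instability with approximate solutions of high order [11], and uses a relative-energy argument of the kind known for capillary fluids [12]. Instability without a growing linear mode is also known for solitary waves at the edge of their stability range [13]. Sec. 6 gives our conclusions.

## 2. The white hole configuration and the equations of motion

We set $\hbar=m=1$. As in [4], the external potential compensates the spatial variation of the interaction energy, so that a plane wave of density $n_0$ and velocity $v$ is stationary. With $\psi=\sqrt{n_0}\,e^{i(vx-\omega_0t)}\phi$, the Gross–Pitaevskii equation becomes

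$$
i(\partial_t+v\partial_x)\phi=-\tfrac12\phi_{xx}+g(x)(|\phi|^2-1)\phi ,\tag{1}
$$

where $g(x)$ is the square of the local sound speed. The white hole is the solution $\phi=1$. We assume

$$
g\ \text{is nondecreasing},\qquad g(-\infty)=c_u^2,\qquad g(+\infty)=c_d^2,\qquad 0<c_u<v<c_d .\tag{2}
$$

From Sec. 4 on, we also assume that both limits are reached exponentially fast. Jumps are allowed, so the step-like horizon is included, as are tanh profiles of any width. The wavevector of the undulation, the speed at which its envelope moves upstream, and its downstream decay rate are

$$
k=2\sqrt{v^2-c_u^2},\qquad u=\frac{v^2-c_u^2}{v},\qquad \kappa=2\sqrt{c_d^2-v^2}.
$$

Write $\phi=\sqrt{1+n}\,e^{i\theta}$ and $w=\theta_x$. Let $N$ be a primitive of $n$, evolved with the particle current. In terms of $\Phi=(N,\theta)$ and $U=\Phi_x=(n,w)$, equation (1) reads

$$
\mathcal R[\Phi]\equiv\Phi_t+LU+Q(U)=0,\qquad
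L=\begin{pmatrix}v&1\\K&v\end{pmatrix},\qquad K=g-\tfrac14\partial_x^2,\tag{3}
$$

with

$$
Q(U)=\left(nw,\ \ \frac{w^2}{2}-\frac{n_x^2}{8(1+n)^2}+\partial_x\frac{n\,n_x}{4(1+n)}\right).\tag{4}
$$

The two components of $LU+Q$ are the excess current $J$ and the excess chemical potential $\mu$. They equal $\delta H/\delta w$ and $\delta H/\delta n$ for the conserved energy

$$
H(U)=\int\left[vnw+\frac{(1+n)w^2}{2}+\frac{gn^2}{2}+\frac{n_x^2}{8(1+n)}\right]dx .\tag{5}
$$

We write $\|\cdot\|$ for the $L^2$ norm and measure perturbations by

$$
\|\Phi\|_*^2=\|N\|_{H^2}^2+\|\theta\|_{H^1}^2 .
$$

Our initial data for (1) are smooth, and equal to constants of modulus one far away on either side. We consider solutions for which $\phi(t)-\phi(0)$ is continuous in $L^2$ and bounded in $H^1$. They are bounded functions, so an $L^2$ Gronwall estimate gives uniqueness. For smooth $g$ with bounded derivatives, the usual contraction argument gives a smooth solution, which persists while this $H^1$ norm stays bounded.

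A general $g$ is treated by mollification, which preserves (2). Given uniform bounds, the same Gronwall estimate shows that the solutions converge in $L^2$, and the bounds pass to the limit. This also applies to the linearized equation and to approximation of its data. We may therefore derive energy estimates for smooth solutions, provided that the constants involve no derivatives of $g$.

## 3. Dynamical stability within Bogoliubov theory

The quadratic part $H_2$ of (5) is indefinite, because the super-sonic region supports phonons of negative energy. A second quadratic form compensates for this.

**Theorem 1.** *Under (2), every solution of the linearized equation $\Phi_t+L\Phi_x=0$ satisfies $\|\Phi(t)\|_*\le C\|\Phi(0)\|_*$ for all $t\ge0$. The constant depends only on $c_u,v,c_d$. In particular, there is no square-integrable Bogoliubov mode with $\operatorname{Im}\omega>0$.*

*Proof.* The operator $K$ is positive and maps $H^1$ isomorphically onto $H^{-1}$. Put $z=K^{-1}\theta$ and

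$$
F[\Phi]=\tfrac12\int(N^2+\theta z)\,dx .\tag{6}
$$

This form is equivalent to $\|N\|^2+\|\theta\|_{H^{-1}}^2$. Its time derivative is

$$
\frac{dF}{dt}=-\int N(vN_x+\theta_x)\,dx-\int z(v\theta_x+KN_x)\,dx .
$$

The terms containing $N$ add up to the integral of a total derivative. Hence

$$
\frac{dF}{dt}=v\int z_x\,Kz\,dx=-\frac v2\int z^2\,dg\le0 .\tag{7}
$$

Since $\|n\|^2\le\|N\|\,\|n_x\|$, we have

$$
v\left|\int nw\,dx\right|\le\tfrac14\|w\|^2+v^2\|n\|^2\le\tfrac14\|w\|^2+\tfrac1{16}\|n_x\|^2+4v^4\|N\|^2 .
$$

The norms $\|\theta\|_{H^{-1}}$ and $\|w\|$ together control $\|\theta\|_{H^1}$. With $\Lambda=10v^4$, it follows that

$$
C^{-1}\|\Phi\|_*^2\le H_2+\Lambda F\le C\|\Phi\|_*^2 .\tag{8}
$$

As $H_2$ is conserved, (7) and (8) give the bound.

A square-integrable mode $(n,\theta)e^{-i\omega t}$ lies in $H^2$ by its differential equation. If $\omega\ne0$, then $N=(vn+w)/(i\omega)$ is square integrable, so the mode has finite norm. Applying the bound to its real and imaginary parts excludes $\operatorname{Im}\omega>0$. ∎

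This is compatible with the infrared amplification found in [3, 4], since $N$ and $\theta$ give a large weight to long waves.

## 4. Back-reaction of sound on the horizon

### 4.1 The zero mode

The stationary linear equation $LU=0$ is solved by $U=(1,-v)\chi$, where

$$
\chi''=4(g-v^2)\chi .\tag{9}
$$

We take the solution that behaves as a positive multiple of $e^{-\kappa x}$ at $+\infty$, and set $Y(x)=\int_x^\infty\chi$. The normalization of $\chi$, a phase $\alpha_0$ and a length $\ell$ are defined by

$$
\chi\simeq\cos\alpha,\qquad Y\simeq\ell-\frac{\sin\alpha}{k},\qquad \alpha=kx+\alpha_0\qquad(x\to-\infty),\tag{10}
$$

where the errors are exponentially small.

**Lemma 1.** *One has $\ell>0$ and $k^2\ell^2=1+4\int Y^2\,dg$.*

*Proof.* Let $W=YY''-\frac12Y'^2+2(v^2-g)Y^2$. Equation (9) gives $dW=-2Y^2dg$, so $W(x)=2\int_x^\infty Y^2dg\ge0$. By (10), $W(-\infty)=(k^2\ell^2-1)/2$, which proves the identity.

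Suppose that $Y$ has a zero, and let $x_0$ be the largest one. Then $0\le W(x_0)=-Y'(x_0)^2/2$, so $W(x_0)=0$. This forces $g=c_d^2$ on $(x_0,\infty)$. There $Y$ is a positive multiple of $e^{-\kappa x}$, which cannot vanish at $x_0$. Thus $Y>0$ everywhere, and (10) gives $\ell>0$. ∎

We can therefore define

$$
\beta=\frac{c_u^2+vc_d}{4(v+c_d)\,\ell}>0 .\tag{11}
$$

For the step-like horizon, $\ell=\sqrt{k^{-2}+\kappa^{-2}}$.

### 4.2 The amplitude equation

Let $N_0(X)$ and $\Theta_0(X)$ be smooth real functions that vanish near $X=0$ and have compactly supported derivatives. We take the initial condition

$$
N(x,0)=\varepsilon N_0(\varepsilon x),\qquad \theta(x,0)=\varepsilon\Theta_0(\varepsilon x).\tag{12}
$$

This is a sound pulse of density amplitude $\varepsilon^2$ and length $1/\varepsilon$.

Its components moving at $v\pm c$ are $\nu_\pm=\frac12(N_0'\pm\Theta_0'/c)$, where $c=c_u$ for $X<0$ and $c=c_d$ for $X>0$. Three of them travel towards the horizon. At the slow time $T=\varepsilon t>0$ they arrive with amplitudes

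$$
n_\pm(T)=\nu_\pm\big(-(v\pm c_u)T\big),\qquad n_d(T)=\nu_-\big((c_d-v)T\big).
$$

Define the drive

$$
f=\frac{2c_d(c_d-v)\,n_d+(c_d-c_u)(v+c_u)\,n_++(c_d+c_u)(v-c_u)\,n_-}{(v+c_d)\,\ell},\tag{13}
$$

with $f=0$ for $T\le0$. It is smooth and compactly supported. Let $a(T)$ solve

$$
\boxed{\ \frac{da}{dT}=f(T)-\beta a^2\ },\qquad a=0\ \text{ for }T\le0,\tag{14}
$$

and let $T_*\in(0,\infty]$ be its blow-up time. Put $x_-=\max(-x,0)$.

**Theorem 2.** *For all sufficiently small $\varepsilon$, the solution of (1) with data (12) has the following properties. The constants are independent of $\varepsilon$, $x$ and $t$.*

*(i) For each fixed $T_1<T_*$, the solution exists for $0\le t\le T_1/\varepsilon$, and*

$$
\left|n(x,t)-\varepsilon\,a\big(\varepsilon t-\varepsilon x_-/u\big)\chi(x)\right|\le C\varepsilon^2 .\tag{15}
$$

*(ii) If $T_*<\infty$, there are a constant $s_0$ and times $t_\varepsilon=T_*/\varepsilon+O(|\ln\varepsilon|)$ such that the solution exists for $0\le t\le t_\varepsilon-s_0$, and*

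$$
\left|n(x,t)+\frac{\chi(x)}{\beta\,(t_\varepsilon-t+x_-/u)}\right|\le C\left[(t_\varepsilon-t)^{-3/2}+\varepsilon\right].\tag{16}
$$

The physical origin of (14), made precise in Sec. 5, is as follows. An undulation of amplitude $A=\varepsilon a$ shifts the upstream fluxes by $J=-vA^2/4$ and $\mu=c_u^2A^2/4$. It also stores an excess mass $\ell A$ and a phase jump $-v\ell A$ at the horizon. Outgoing sound on the sub-sonic side always has $\mu=c_dJ$, so it cannot carry away the combination $\mu-c_dJ$. The stored quantities must absorb it. Without incident sound, this gives $(v+c_d)\ell\dot A=-(c_u^2+vc_d)A^2/4$.

### 4.3 The instability criterion

The solution of (14) is

$$
a=\frac{y'}{\beta y},\qquad y''=\beta fy,\qquad y=1\ \text{ for }T\le0 .\tag{17}
$$

Thus $T_*$ is the first zero of $y$. This zero is simple, so

$$
a(T)=-\frac1{\beta(T_*-T)}+O(1)\qquad\text{for all }T<T_* .\tag{18}
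$$

By Sturm's oscillation theorem, $T_*<\infty$ **if and only if** the operator $-d^2/dT^2+\beta f(T)$ on $L^2(\mathbb R)$ has a negative eigenvalue.

A sufficient condition, familiar from weakly bound states in one dimension [14], can be read off directly. Suppose that $a$ survives until a time $T_f$ after which $f=0$. Then

$$
a(T_f)=\int f\,dT-\beta\int_0^{T_f}a^2\,dT,\qquad
a(T)=\frac{a(T_f)}{1+\beta a(T_f)(T-T_f)}\quad(T\ge T_f).\tag{19}
$$

Hence $T_*<\infty$ whenever $f\not\equiv0$ and $\int f\le0$.

**Corollary.** *The white hole is nonlinearly unstable. Let $N_0,\Theta_0$ be any compactly supported profiles as above with $f\not\equiv0$. Then $\|\Phi(0)\|_*=O(\varepsilon^{1/2})$, and $\phi(0)-1\to0$ in every Sobolev space $H^s$. Nevertheless, there are $x_0$ and $\delta_0>0$, independent of $\varepsilon$, such that $n(x_0,t)\le-\delta_0$ at a time $t=T_*/\varepsilon+O(|\ln\varepsilon|)$.*

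*Proof.* The initial estimates follow by scaling. The integrals of $N_0'$ and $\Theta_0'$ over each half-line vanish, so $\int f=0$ and $T_*<\infty$. Choose $x_0\ge0$ with $\chi(x_0)>0$, and fix $s\ge s_0$ so large that $Cs^{-3/2}\le\chi(x_0)/(4\beta s)$. For small $\varepsilon$, (16) gives $n(x_0,t_\varepsilon-s)\le-\chi(x_0)/(2\beta s)$. ∎

### 4.4 Comparison with earlier results

The linear part of (14) can be checked against [4]. A unit-flux mode of wavevector $q$, comoving frequency $\Omega$ and group velocity $v_g$ has density amplitude proportional to $|q^2/(2\Omega v_g)|^{1/2}$. At low frequency this equals $\sqrt{\omega/2c_u}/(v-c_u)$ for the incoming wave $n_-$. It equals $(v^2-c_u^2)^{-1/4}$ for each of the two short outgoing waves, which carry half of the undulation each. The resulting scattering coefficient is

$$
|S_{u_1u_2}|^2\simeq\frac{(c_d+c_u)^2\sqrt{v^2-c_u^2}}{8c_u(v+c_d)^2\,\ell^2\,\omega}.
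$$

With the step value of $\ell$, this is the low-frequency formula of [4].

For a weak drive of zero mean, (19) gives

$$
a(T_f)=-\beta\int\left(\int_0^Tf\right)^2dT+O(f^3).\tag{20}
$$

In the long-wavelength limit, this accounts for the square law observed in [4] and supplies its coefficient and sign. The sign is always the unstable one. The apparent plateau lasts for a slow time $1/(\beta|a(T_f)|)$, proportional to the inverse square of the incident amplitude.

If instead $a(T_f)>0$, the amplitude decays as $1/(\beta T)$. Positive and negative $a$ correspond to the "shadow soliton" and "soliton" signs of [6, 7], and the asymmetry between them agrees with those numerical studies. In neither case does (14) allow a nonzero constant amplitude after the pulse has passed.

## 5. Derivation from the Gross–Pitaevskii equation

We now prove Theorem 2. We construct an approximate solution to arbitrary order, bound it near $T_*$, and then estimate its distance from the exact solution.

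### 5.1 The multiple-scale expansion

Let $\zeta_+$ be smooth, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Put $\zeta_-(x)=\zeta_+(-x)$. For $M\ge3$ we seek

$$
\Phi^{\rm a}=\sum_{j=1}^M\varepsilon^j\Big[\zeta_-(x)P_j(\alpha,X,T)+\zeta_+(x)D_j(X,T)+b_j(x,T)\Big],\tag{21}
$$

where $X=\varepsilon x$ and now $T=\varepsilon(t-\tau)$. In case (i) we take $\tau=0$. In case (ii) the shift $\tau$ is chosen in Sec. 5.2.

Each $P_j$ is a trigonometric polynomial in $\alpha$. Each $b_j$ is *localized*, meaning that it and its $T$-derivatives decay exponentially in $|x|$. At step $j$, "known" denotes any quantity already determined by the initial data and the profiles of lower order.

Let $\mathcal R_u$ and $\mathcal R_d$ denote (3) with $g$ replaced by $c_u^2$ and $c_d^2$. Put $P=\sum\varepsilon^jP_j$ and $D=\sum\varepsilon^jD_j$, and split

$$
\mathcal R[\Phi^{\rm a}]=\zeta_-\mathcal R_u[P]+\zeta_+\mathcal R_d[D]+\mathcal R_{\rm loc}.\tag{22}
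$$

We make each of the three terms vanish through order $\varepsilon^M$.

**The asymptotic regions.** Upstream, $\partial_x$ acts as $k\partial_\alpha+\varepsilon\partial_X$, and $L$ has the symbol

$$
L_u(q)=\begin{pmatrix}v&1\\c_u^2+q^2/4&v\end{pmatrix},\qquad \det L_u(q)=\frac{k^2-q^2}{4}.
$$

Define $L_d(q)$ in the same way with $c_d$. At order $\varepsilon^j$, the coefficient $P_{j,l}$ of $e^{il\alpha}$ obeys $ilkL_u(lk)P_{j,l}=\text{known}$.

For $|l|\ge2$ the matrix is invertible. For $l=\pm1$ its kernel is spanned by $\mathbf e=(1,-v)$ and its left kernel by $\mathbf e^*=(v,-1)$. The solvability conditions for $l=0,\pm1$ were imposed at the preceding step, and are empty for $j=1$. Fixing a right inverse on the range, we obtain

$$
P_j=\bar P_j(X,T)+\frac{\mathbf e}{k}\operatorname{Im}\big(a_j(X,T)e^{i\alpha}\big)+\tilde P_j .
$$

Here $\tilde P_j$ is known and has zero mean, with $\tilde P_1=0$. The functions $\bar P_j$ and $a_j$ are still free.

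We next impose solvability at order $\varepsilon^{j+1}$. At this order $P_j$ enters $Q$ only through products of $\alpha$-derivatives of $P_j$ with those of $P_1$. Hence $\bar P_j$ does not appear in $Q$, and $a_j$ appears there only in the harmonics $0$ and $\pm2$.

The linear terms act on $P_{j,l}$ as $\partial_T+B(lk)\partial_X$, where $B=d(qL_u)/dq$. One finds

$$
\frac{\mathbf e^*\cdot B(k)\mathbf e}{\mathbf e^*\cdot\mathbf e}=-\frac{k^2}{4v}=-u .
$$

For $U=\mathbf e\cos\alpha$, the mean of the quadratic part of (4) is

$$
\mathbf q=\left(-\frac v2,\ \frac{v^2}4-\frac{k^2}{16}\right)=\left(-\frac v2,\ \frac{c_u^2}{4}\right).
$$

Set $m_1=1$ and $m_j=2$ for $j\ge2$. The solvability conditions and their downstream counterpart are then

$$
\begin{aligned}
(\partial_T-u\partial_X)a_j&=\text{known}, && X<0,\\
(\partial_T+L_u(0)\partial_X)\bar P_j&=-m_j\,\mathbf q\operatorname{Re}(a_1^*a_j)+\text{known}, && X<0,\\
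(\partial_T+L_d(0)\partial_X)D_j&=\text{known}, && X>0.
\end{aligned}\tag{23}
$$

For $j=1$ the known sources vanish.

**Matching at the horizon.** For $|x|\ge1$, every term of $\mathcal R_{\rm loc}$ contains a factor $g-c_{u,d}^2$ or a derivative of some $b_i$. Thus $\mathcal R_{\rm loc}$ is localized. Substitute $X=\varepsilon x$ and expand in $\varepsilon$ at fixed $x$ and $T$. The coefficient of $\varepsilon^j$ vanishes when

$$
L\,\partial_x\Psi_j=(S_1,S_2),\qquad
\Psi_j=\big[\zeta_-(P_j-\tilde P_j)+\zeta_+D_j\big]_{X=0}+b_j .
$$

The source $S$ is known and localized, and is zero for $j=1$.

Write $\partial_x\Psi_j=(n,w)$. Then $w=S_1-vn$ and $(K-v^2)n=\hat S$, where $\hat S=S_2-vS_1$. Let $\hat\chi$ be a second solution of (9), with $\chi\hat\chi'-\chi'\hat\chi=1$. The solutions that decay downstream are

$$
n=A_j(T)\chi+4\chi\int_0^x\hat\chi\hat S+4\hat\chi\int_x^\infty\chi\hat S,\tag{24}
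$$

with $A_j$ real and arbitrary.

As $x\to-\infty$, the pair $(n,w)$ approaches $\mathbf e$ times a sinusoid in $\alpha$, exponentially fast. Integrating from $+\infty$ and using (10), we obtain a localized $b_j$ exactly when

$$
a_j=A_j+\text{known},\qquad D_j-\bar P_j=\ell A_j\,\mathbf e+\text{known}\qquad\text{at }X=0 .\tag{25}
$$

No smoothness of $g$ is needed here. Inductively, the $b_i$ have three localized weak $x$-derivatives. The source $S_2$ uses at most three of them. The source $S_1$ uses at most one and does not contain $g$. Hence $n$ and $w$ have two bounded derivatives, and $b_j$ again has three localized ones.

**Closing the system.** We take $a_j=0$ at $T=0$ and $A_j=0$ for $T\le0$. The first equations of (23) and (25) give $a_j=A_j(T+X/u)+\text{known}$, and in particular $a_1=A_1(T+X/u)$.

Both characteristic speeds $v\pm c_u$ of the second equation in (23) are positive, so it needs no boundary condition at $X=0$. The vector $\mathbf p=\frac14(v,-c_u^2)$ satisfies $(1+L_u(0)/u)\mathbf p=-\mathbf q$. Therefore

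$$
\bar P_j=m_j\,\mathbf p\int_0^{T+X/u}A_1A_j\,dT'+\text{known}.
$$

The vector $\boldsymbol\lambda=(-c_d,1)$ is a left eigenvector of $L_d(0)$ with eigenvalue $v-c_d<0$. The component $\boldsymbol\lambda\cdot D_j$ is thus incoming, and so it is known. Moreover,

$$
\boldsymbol\lambda\cdot\mathbf e=-(v+c_d),\qquad \boldsymbol\lambda\cdot\mathbf p=-\tfrac14(c_u^2+vc_d).
$$

Applying $\boldsymbol\lambda$ to the second condition in (25) gives

$$
A_j+m_j\beta\int_0^TA_1A_j\,dT'=h_j(T),\tag{26}
$$

with $h_j$ known. The remaining component of that condition supplies the boundary value of the outgoing downstream wave.

For $j=1$, we have $(v+c_d)\ell\,h_1=\boldsymbol\lambda\cdot(\bar P_1^{\rm free}-D_1)|_{X=0}$, where $\bar P_1^{\rm free}$ is the source-free evolution of the upstream data. A sound component $\nu_\pm$ contributes $-(v\pm c)(1,\pm c)\nu_\pm$ to the $T$-derivative of these profiles. Summing the contributions gives $h_1'=f$, so $A_1=a$.

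For $j\ge2$, equations (17) and (26) give

$$
(y^2A_j)'=y^2h_j' .\tag{27}
$$

This determines $A_j$ for all $T<T_*$ and completes step $j$.

**Initial data.** Let $G_j$ stand for $\bar P_j$ when $X<0$ and for $D_j$ when $X>0$. Choose $T_0>0$ such that $N_0$ and $\Theta_0$ vanish for $|X|\le2(v+c_d)T_0$. For $|T|\le T_0$ no signal reaches the horizon. Only the $G_j$ are then nonzero, and (23) determines them in both time directions.

Let $G_j^0$ be the solution with $G_1^0=(N_0,\Theta_0)$ and $G_j^0=0$ for $j\ge2$ at $T=0$. The equations are invariant under $T\mapsto T+\varepsilon\tau$, so another solution is

$$
G_j=\sum_{i=0}^{j-1}\frac{\tau^i}{i!}\,\partial_T^iG_{j-i}^0 .\tag{28}
$$

We use (28) for $|T|\le T_0$ and continue it by the construction above. All profiles vanish near $(X,T)=(0,0)$, so the corner compatibility conditions hold and the profiles are smooth in $X$ and $T$.

On bounded $T$-intervals, finite propagation speed gives an $X_0$ such that $P_j$ and $D_j$ are constant for $|X|\ge X_0$. These constants vanish for $j\ge2$.

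### 5.2 Bounds near the blow-up time

In case (i), all profiles and their slow derivatives are bounded for $T\le T_1$. In case (ii), we work on $T\le T_*-\varepsilon$ and $|X|\le X_0$, and put

$$
r=T_*-T+|X|\ \ge\ \varepsilon .
$$

We say that a function $Z$ has *weight* $j$ if, for every multi-index $m$ and every $\eta>0$,

$$
|\partial_{X,T}^mZ|\le C_{m,\eta}\,r^{-j-|m|}(r/\varepsilon)^\eta\tag{29}
$$

uniformly in $\varepsilon$. For functions of $T$ alone, we set $X=0$. For localized functions we also include a factor $e^{-\gamma|x|}$ with some $\gamma>0$, and require the bound for the $x$-derivatives listed after (25).

Weights add under multiplication, and each slow derivative adds one. Consequently, if the profiles of each order $i<j$ have weight $i$, then the known terms at orders $\varepsilon^j$ and $\varepsilon^{j+1}$ have weights $j$ and $j+1$. The algebraic equation for $\tilde P_j$ and the integrals in (24) preserve weight. The transport equations (23), once diagonalized, are covered by the following lemma.

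**Lemma 2.** *Let $c\neq0$ and $j\ge1$, and suppose that $(\partial_T+c\partial_X)Z$ has weight $j+1$ on a half-line. Suppose that each derivative of $Z$ is bounded by a power of $|\ln\varepsilon|$ for $|T|\le T_0$. If the characteristics leave $X=0$, suppose also that $Z(0,T)$ has weight $j$. Then $Z$ has weight $j$. If the hypotheses hold with $\eta=0$ and without logarithms, so does the conclusion.*

*Proof.* At the point $(X-cs,T-s)$ of a backward characteristic, the value of $r$ lies between $(r+s)/(1+|c|)$ and $(1+|c|)(r+s)$. For $\eta<1$, the source therefore contributes at most

$$
C\varepsilon^{-\eta}\int_0^\infty(r+s)^{-j-1+\eta}\,ds\le C'r^{-j}(r/\varepsilon)^\eta .
$$

The initial or boundary value obeys the same bound. The argument applies equally to $T$-derivatives, and the equation then gives the $X$-derivatives. ∎

**Lemma 3.** *One can choose $\tau=O(|\ln\varepsilon|)$ so that all profiles of order $j$ have weight $j$. For $j=1$, (29) holds with $\eta=0$.*

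*Proof.* By Lemma 2 and the remarks preceding it, the lower-order bounds imply that $h_j$ has weight $j$. They also reduce the inductive step to showing that $A_j$ has weight $j$. It suffices to bound $A_j$ itself, since (26) then bounds its derivatives. Below, $r=T_*-T$, which is comparable to $y$.

For $j=1$, the claim follows from (18). The first-order profiles depend on neither $\varepsilon$ nor $\tau$.

For $j=2$, let $h_2^0$ be the value of $h_2$ when $\tau=0$. It has weight 2 with $\eta=0$. The additional data in (28) are $\tau\partial_TG_1^0$, and their free propagation gives $h_2=h_2^0+\tau f$. Since $(y^2a')'=y^2f'$, equation (27) yields

$$
y^2A_2=\int_0^Ty^2(h_2^0)'\,dT'+\tau\,y^2a' .
$$

At $T=T_*-\varepsilon$ the integral is $O(|\ln\varepsilon|)$. The coefficient $y^2a'=y^2f-y'^2/\beta$ tends to $-y'(T_*)^2/\beta\neq0$. We can therefore choose $\tau=O(|\ln\varepsilon|)$ so that $A_2(T_*-\varepsilon)=0$.

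With this choice, the logarithmic hypothesis of Lemma 2 holds at every order by (28), and $h_2$ has weight 2. Integrating (27) backwards from $T_*-\varepsilon$ gives

$$
|y^2A_2|\le C\int_\varepsilon^r s^{-1}(s/\varepsilon)^\eta\,ds\le C'(r/\varepsilon)^\eta .
$$

For $j\ge3$ we integrate (27) forwards from $T=0$. For $\eta<1$,

$$
|y^2A_j|\le C\int_r^{T_*}s^{1-j}(s/\varepsilon)^\eta\,ds\le C'r^{2-j}(r/\varepsilon)^\eta .
$$

In both cases, division by $y^2$ gives the required bound. ∎

### 5.3 Accuracy of the approximate solution

In case (i), put $\sigma=1/\varepsilon$. In case (ii), put

$$
t_\varepsilon=T_*/\varepsilon+\tau,\qquad \sigma=t_\varepsilon-t,
$$

so that $r/\varepsilon=\sigma+|x|$. A term $\varepsilon^jZ$, with $Z$ of weight $j$, is then $O((\sigma+|x|)^{-j+\eta})$. The expansion is thus ordered by $1/\sigma$, uniformly in $\varepsilon$.

Write $U^{\rm a}=\Phi^{\rm a}_x$ and $R=\mathcal R[\Phi^{\rm a}]$. For $\sigma\ge s_0(M)$ we claim

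$$
\|U^{\rm a}\|_{W^{1,\infty}}+\|U^{\rm a}_t\|_{W^{1,\infty}}\le C_0/\sigma,\tag{30}
$$

$$
\|R\|+\|R_t\|\le C_M\sigma^{-M},\qquad \|\Phi(0)-\Phi^{\rm a}(0)\|_*\le C_M\varepsilon^M,\tag{31}
$$

where $C_0$ **does not depend on** $M$. We give the argument for case (ii). Case (i) is the same with bounded profiles.

For (30), the first-order term is $O(1/\sigma)$ and is independent of $M$. The other terms are at most $C_M\sigma^{-3/2}$, and are absorbed by increasing $s_0(M)$.

For the residual, hold the profiles fixed and replace the explicit $\varepsilon$ in (22) by $\varepsilon'\in[0,\varepsilon]$. The denominators $1+n$ remain above $1/2$. By construction, the Taylor coefficients in $\varepsilon'$ vanish through order $M$.

For the two outer terms, taken at fixed $(\alpha,X,T)$, the next derivative is bounded by $Cr^{-M-1}(r/\varepsilon)^\eta$. For the localized term, taken at fixed $(x,T)$ with $X=\varepsilon'x$, the same bound holds with $r=T_*-T$ and an extra factor $(1+|x|)^{M+1}e^{-\gamma|x|}$. Taylor's theorem gives

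$$
|R|+|R_t|\le C_M(\sigma+|x|)^{-M-1+\eta},
$$

and taking $\eta\le1/2$ proves the first bound in (31).

At $t=0$ we have $T=-\varepsilon\tau$. By (28) and Taylor's theorem, $\Phi^{\rm a}(0)$ differs from (12) by $O(\varepsilon^{M+1}(1+|\tau|)^M)$, together with its derivatives. The difference is supported in an interval of length $O(1/\varepsilon)$. This proves the second bound.

Finally, we extract the leading density. The orders $j\ge2$, and the slow derivative of the first order, contribute $O(\sigma^{-2+\eta})$. The rest equals

$$
\varepsilon a(T)\chi+\varepsilon\zeta_-\big[a(T+X/u)-a(T)\big]\cos\alpha+O(\sigma^{-2}).
$$

For $x<0$, the difference $\chi-\zeta_-\cos\alpha$ decays exponentially, and $\varepsilon|a(T+X/u)-a(T)|\le C|x|\sigma^{-2}$. Therefore

$$
n^{\rm a}=\varepsilon\,a(T-\varepsilon x_-/u)\,\chi(x)+O(\sigma^{-3/2})\tag{32}
$$

uniformly in $x$. In case (i) the error is $O(\varepsilon^2)$.

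### 5.4 Distance from the exact solution

Put $\delta\Phi=\Phi-\Phi^{\rm a}$, $\delta U=(\delta n,\delta w)$, $d=\|\delta\Phi\|_*$ and $\varrho=C_0/\sigma$. We work on the maximal time interval on which $d\le\varrho$, with $\sigma\ge s_0$ large enough that $\varrho$ is small. On this interval $\|n\|_\infty\le C\varrho$, so $\phi$ does not vanish and (3) is valid.

In this subsection, constants $C$ without an index depend only on $c_u,v,c_d$. We may assume that $g$ is smooth, as explained in Sec. 2. Indeed, mollifying $g$ while keeping $\Phi^{\rm a}$ fixed changes $R$ and $R_t$ by an arbitrarily small amount in $L^2$, for each fixed $\varepsilon$.

**The relative energy.** Define

$$
\mathcal H=H(U)-H(U^{\rm a})+\int\big(\theta^{\rm a}_t\,\delta n+N^{\rm a}_t\,\delta w\big)\,dx .
$$

With $\check R=(R_2,R_1)$, the definition of the residual reads

$$
(\theta^{\rm a}_t,N^{\rm a}_t)=\check R-H'(U^{\rm a}).\tag{33}
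$$

The integrand of $H-H_2$ is $nw^2/2-nn_x^2/[8(1+n)]$. It is quadratic in $(w,n_x)$, with smooth coefficients that vanish at $n=0$. Taylor's formula, (30) and $\|\delta n\|_\infty\le Cd$ therefore give

$$
\big|\mathcal H-H_2(\delta U)\big|\le C\varrho d^2+C\|R\|d .\tag{34}
$$

To differentiate $\mathcal H$, use $\delta n_t=-J_x-n^{\rm a}_t$ and $\delta w_t=-\mu_x-w^{\rm a}_t$. Integration by parts gives

$$
\int\big(\theta^{\rm a}_t\,\delta n_t+N^{\rm a}_t\,\delta w_t\big)dx
=\langle H'(U),U^{\rm a}_t\rangle-\int\partial_x(\theta^{\rm a}_tN^{\rm a}_t)\,dx,
$$

and the last integral vanishes. Combining this with the conservation of $H(U)$ and the time derivative of (33), we find

$$
\frac{d\mathcal H}{dt}=\big\langle H'(U)-H'(U^{\rm a})-H''(U^{\rm a})\delta U,\ U^{\rm a}_t\big\rangle+\langle\check R_t,\delta U\rangle .
$$

The first term is a second-order Taylor remainder in $(n,n_x,w)$, tested against $(n^{\rm a}_t,n^{\rm a}_{tx},w^{\rm a}_t)$. By the form of the integrand just noted, it is at most $C\|U^{\rm a}_t\|_{W^{1,\infty}}d^2$. Hence

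$$
\frac{d\mathcal H}{dt}\le C\varrho d^2+C\|R_t\|d .\tag{35}
$$

**The Lyapunov functional.** The error satisfies $\delta\Phi_t+L\,\delta\Phi_x=-\delta Q-R$, where $\delta Q=Q(U)-Q(U^{\rm a})$. We have

$$
\|\delta Q_1\|+\|\delta Q_2\|_{H^{-1}}\le C\varrho d .
$$

Indeed, the differences of $nw$ and of $nn_x/(1+n)$ are $O(\varrho d)$ in $L^2$. In the remaining terms of (4), the parts containing a factor of $U^{\rm a}$ or $n^{\rm a}_x$ obey the same bound. The other parts are $O(d^2)$ in $L^1$, which embeds in $H^{-1}$.

The linear terms contribute a nonpositive amount by (7). Therefore

$$
\frac{d}{dt}F[\delta\Phi]\le C\varrho d^2+C\|R\|d .\tag{36}
$$

**Conclusion of the proof.** Let

$$
\mathcal G=\mathcal H+\Lambda F[\delta\Phi]+C_M'\sigma^{-2M}.
$$

For $C'_M$ large enough, (8), (31) and (34) give $\mathcal G\ge d^2/C$ and $\mathcal G(0)\le C_M\varepsilon^{2M}$. Equations (35) and (36), with Young's inequality, give

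$$
\frac{d\mathcal G}{dt}\le\frac{\Gamma}{\sigma}\,\mathcal G+C_M\sigma^{1-2M}.\tag{37}
$$

The constant $\Gamma$ depends only on $C_0,c_u,v,c_d$, and so is independent of $M$.

In case (i), take $M=3$. Gronwall's inequality gives $\mathcal G=O(\varepsilon^4)$ for $t\le T_1/\varepsilon$, so $d=O(\varepsilon^2)$.

In case (ii), choose $M\ge3$ with $2M>\Gamma+2$. Since $d\sigma/dt=-1$, inequality (37) becomes

$$
\frac{d}{dt}(\sigma^\Gamma\mathcal G)\le C_M\sigma^{\Gamma+1-2M}.
$$

Integrating from $t=0$, where $\sigma$ is comparable to $1/\varepsilon$, gives $\mathcal G\le C_M\sigma^{2-2M}$. Thus $d\le C_M\sigma^{-2}$.

In both cases $d\le\varrho/2$, once $s_0$ is large and $\varepsilon$ is small. By continuity, the assumption $d\le\varrho$ persists on the whole time interval claimed. It also supplies the $H^1$ bound needed to continue the solution.

Since $\|\delta n\|_\infty\le Cd$, formula (32) holds for the exact density. This is (15) in case (i). Together with (18), it gives (16) in case (ii). ∎

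## 6. Conclusions

Monotone uniform-density white holes have no growing Bogoliubov modes, and their linear evolution is uniformly bounded. They are nevertheless unstable under the full Gross–Pitaevskii dynamics. The undulation changes the current and chemical potential that reach the horizon, and this feeds back on its own amplitude through (14). Arbitrarily weak, compactly supported pulses thereby produce a finite deformation. The growth follows the law $-\chi(x)/[\beta(t_\varepsilon-t)]$ near the horizon, in which only $t_\varepsilon$ depends on the pulse.

The theorem follows the runaway up to a small fixed amplitude. It does not determine the final state, for which the simulations of [7, 8] suggest soliton emission.

It is also a mean-field result. Replacing $f$ by quantum or thermal noise suggests that the growing checkerboard correlations of [4] are the early stage of the same process, and that the white hole has a finite lifetime. We have not proved this extension.

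## References

[1] U. Leonhardt, T. Kiss and P. Öhberg, *Intrinsic instability of sonic white holes*, arXiv:gr-qc/0211069.

[2] C. Barceló, A. Cano, L. J. Garay and G. Jannes, Phys. Rev. D **74**, 024008 (2006), arXiv:gr-qc/0603089.

[3] J. Macher and R. Parentani, Phys. Rev. A **80**, 043601 (2009).

[4] C. Mayoral, A. Recati, A. Fabbri, R. Parentani, R. Balbinot and I. Carusotto, New J. Phys. **13**, 025007 (2011), arXiv:1009.6196.

[5] A. Coutant and R. Parentani, Phys. Fluids **26**, 044106 (2014), arXiv:1211.2001.

[6] X. Busch, F. Michel and R. Parentani, Phys. Rev. D **90**, 105005 (2014), arXiv:1408.2442.

[7] F. Michel and R. Parentani, Phys. Rev. A **91**, 053603 (2015), arXiv:1502.04679.

[8] F. Michel, R. Parentani and R. Zegers, Phys. Rev. D **93**, 065039 (2016), arXiv:1511.05289.

[9] B. K. Ee and S. R. Clarke, *Weakly dispersive hydraulic flows in a contraction: nonlinear stability analysis*, Wave Motion (2008).

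[10] J. S. Keeler and M. G. Blyth, J. Fluid Mech. **993**, A9 (2024), arXiv:2403.06933.

[11] E. Grenier, Comm. Pure Appl. Math. **53**, 1067 (2000).

[12] J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Arch. Ration. Mech. Anal. **223**, 1427 (2017).

[13] A. Comech and D. Pelinovsky, Comm. Pure Appl. Math. **56**, 1565 (2003).

[14] B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
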